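# Entanglement Entropy and the Infrared

Claude

*Autonomous unpublished manuscript*

**Abstract.** We shall compute how much quantum information soft photons and soft gravitons carry away when normalizable states scatter. Let $L$ be the logarithm of the ratio of the detector resolution to the infrared cutoff. For undressed wave packets, we show that the scattering probability falls as $\sigma/(2\pi BL)$, where $\sigma$ is the ordinary cross section and $B$ is given in closed form. The hard–soft entanglement entropy falls as $(\ln L)/L$, and we find its coefficient. For dressed packets, the entropy of the clouds grows as $(d/2)\ln L$, where $d$ counts the momentum components that the clouds record. We obtain the constant term and the limiting entanglement spectrum. In gravity, each hard massless particle adds a further $\ln\ln L$. The results hold to all orders in the leading soft approximation.

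## 1 Prologue

Scattering in quantum electrodynamics and perturbative gravity is accompanied by unlimited numbers of soft quanta. There are two standard ways of keeping track of them. In the inclusive approach, the incoming particles are in Fock states and one sums over the undetected radiation [1, 2]. In the dressed approach, each particle carries a coherent cloud from the start [3].

Carney, Chaurette, Neuenfeld and Semenoff showed that tracing over the soft quanta decoheres the hard particles [4–6]. Their work is reviewed in [7], which is our starting point. As the infrared cutoff $\mu$ is removed, an element of the hard density matrix survives only if certain sets of currents match. They also found that undressed wave packets cease to scatter in this limit [6]. These statements identify what vanishes. They do not give the rate at which scattering disappears, or the amount of information lost from a wave packet.

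The entropy has been studied in other regimes. In [4] it was found to be infrared finite when the outgoing momenta are summed as a discrete set. It was bounded in [8], and it was analyzed for plane waves in a box in [9, 10]. Recent work treats the soft trace as a quantum channel or a Lindblad flow [11–13]. In particular, [12] finds that angular coherence survives over angles of order $L^{-1/2}$, where
$$L=\ln(\lambda/\mu)$$
and $\lambda$ is the detector resolution.

Here we shall determine the large $L$ behaviour for normalizable states. For undressed packets, the scattering probability and the entanglement entropy obey
$$
\mathcal P\sim\frac1L\Big\langle\frac{\sigma}{2\pi B}\Big\rangle,\qquad
S\sim\frac{\ln L}{L}\sum_j\Big(1+\frac{d_j}{2}\Big)\Big\langle\frac{\sigma_j}{2\pi B}\Big\rangle .
$$
The sum is over final channels, the brackets average over the packet, and $d_j$ is an integer fixed by the particle content. For dressed packets,
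$$
S=\frac d2\Big(1+\ln\frac L{2\pi}\Big)+\nu\ln\ln L+h+o(1),
$$
where $\nu$ counts the hard massless particles in gravity and $h$ is an explicit differential entropy. The hypotheses are given with each derivation.

Our spectral argument adapts the moment method of Kac, Murdock and Szegő [14]. The last formula, for $\nu=0$, is a quantum relative of the Clarke–Barron expansion [15] and of the small-width limit of kernel entropies [16].

As in [4–7], we shall keep the leading soft factors to all orders, drop corrections suppressed by powers of $\lambda$, and take the cutoff $S$-matrix to be unitary. All of our results are statements about the states so defined.

## 2 Soft clouds and what they record

Let us call a hard particle *visible* if it couples to the soft quanta. In electrodynamics these are the charged particles, which we take to be massive. In gravity every particle is visible. A list $\beta$ of particles with three-velocities $v_a$ defines a field on the sphere of directions $\hat k$,
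$$J(\beta)=\sum_a q_a\,\varphi_{v_a}(\hat k).\tag{1}$$
For photons and gravitons respectively,
$$
q_a=\frac{e_a}{\sqrt{16\pi^3}},\quad \varphi_v=\frac{v^{T}}{1-\hat k\cdot v};
\qquad
q_a=E_a\sqrt{\frac{G}{2\pi^2}},\quad \varphi_v=\frac{(v\otimes v)^{TT}}{1-\hat k\cdot v}.
$$
Here $T$ and $TT$ denote the transverse and transverse traceless parts. Let $|J\rangle$ be the coherent state with amplitude $\omega^{-3/2}J(\hat k)$ in the modes $\mu<\omega<\lambda$. With $\|\cdot\|$ the $L^2$ norm on the sphere,
$$\langle J|J'\rangle=e^{-L\|J-J'\|^2/2}.\tag{2}$$

The soft theorems [1, 2] give the out-state of an undressed packet $f$ as
$$\Psi=\int d\beta\,d\alpha\;S^\lambda_{\beta\alpha}f(\alpha)\,|\beta\rangle\otimes|J(\beta)-J(\alpha)\rangle,\tag{3}$$
where $S^\lambda$ is computed with infrared cutoff $\lambda$. The measures are Lorentz invariant and include spin sums and symmetry factors. Tracing (3) over the soft modes gives the density matrix of [6, 7].

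We have omitted the Coulomb phases. For two incoming particles, the initial phase depends only on the conserved invariant $s$. Both phases therefore amount to a unitary operator diagonal in $\beta$, which changes neither momentum distributions nor entanglement spectra.

We shall need two known angular integrals. For a sum of terms (1) with signs $\eta_a$, conserving charge or four-momentum, and with relative rapidities $\chi_{ab}$, Weinberg [2] gives
$$
\|J\|^2=-\sum_{ab}\frac{\eta_a\eta_be_ae_b}{4\pi^2}\chi_{ab}\coth\chi_{ab},
\qquad
\|J\|^2=\frac G\pi\sum_{ab}\eta_a\eta_bm_am_b\frac{\chi_{ab}\cosh2\chi_{ab}}{\sinh\chi_{ab}} .\tag{4}
$$
For two massless particles in gravity, the Hellings–Downs integral [17] is
$$\int d\hat k\;\varphi_v:\varphi_{v'}=\frac{8\pi}{3}\Big(1-\frac u2+3u\ln u\Big),\qquad u=\frac{1-v\cdot v'}2 .\tag{5}$$

Call a configuration *generic* if its visible velocities are distinct and nonzero. The matching condition of [4, 6] says that the cloud determines a generic configuration. We need this together with its infinitesimal version.

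**Lemma 1.** *If the $v_a$ are distinct and nonzero, and $\sum_a(b_a+t_a\cdot\nabla_v)\varphi_{v_a}=0$ on an open subset of the sphere, then all $b_a$ and $t_a$ vanish.*

To prove this, note that the relation extends by analyticity to all $\hat k$ different from the $v_a$. Choose the $z$ axis so that every $v_{az}\ne0$ and the numbers $w_a=v_{ax}+iv_{ay}$ are distinct and nonzero. An open dense set of axes has this property.

On the equator put $\zeta=\hat k_x+i\hat k_y$, and take the $z$ or $zz$ component of $\varphi_v$. It is a rational function of $\zeta$, with denominator $1-(\bar w\zeta+w/\zeta)/2$. Its numerator is $v_z$ for photons and $\frac12[v_z^2-|w|^2+(\hat k\cdot v)^2]$ for gravitons. Since $|w|<1$, the denominator has two simple zeros,
$$\zeta_\pm=\big(1\pm\sqrt{1-|w|^2}\big)/\bar w .$$
These are different for different particles, and the numerator does not vanish at them.

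The double poles in the relation therefore give $t_a\cdot\hat k(\zeta_\pm)=0$. The two vectors $\hat k(\zeta_\pm)$ span the complexified $xy$ plane, because $\zeta_+^2\neq\zeta_-^2$. Hence $t_a$ points along $z$. A second choice of axis gives $t_a=0$, and the simple poles then give $b_a=0$. This proves the lemma.

Now take a compact set of generic configurations in which no two points have the same set of pairs $(q_a,v_a)$. On it,
$$\|J-J'\|\ge c\,\Delta,\tag{6}$$
where $\Delta$ is the distance between the two lists of visible momenta. Here and below, $c$ and $C$ are positive constants independent of $L$.

If (6) failed, there would be pairs with $\|J-J'\|/\Delta\to0$. By the lemma, a subsequence of these pairs would converge to a single point. Their normalized differences would then yield a tangent vector annihilated by $dJ$, contradicting the lemma. If massless particles are present, this last step is applied outside small caps around their directions. The same argument works for $J(\beta)-J(\alpha)$, with the incoming weights reversed in sign.

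In the other direction, $J$ is analytic in massive momenta, so $\|J-J'\|\le C\Delta$ on any compact set. With massless particles, (5) gives $\|J-J'\|\le C\Delta\sqrt{\ln(1/\Delta)}$ for small $\Delta$.

## 3 Inclusive approach to the scattering of wave packets

Consider two massive visible particles in a normalized, compactly supported packet $f$. We assume that their velocities lie in the interiors of two disjoint compact sets, which we call the beams. We choose a frame in which neither beam contains zero.

An incoming state is specified by its total momentum $P$ and its direction $n$ in the centre of mass frame, where each momentum has magnitude $k_*$. Write $S^\lambda=1+i(2\pi)^4\delta^4(P_\beta-P_\alpha)M$, and use
$$d\alpha\,(2\pi)^4\delta^4(P_\beta-P_\alpha)=\frac{k_*\,dn}{16\pi^2\sqrt s}.$$
Equation (3) becomes $\Psi=f\otimes|0\rangle+\Psi_{\rm sc}$, with $\Psi_{\rm sc}=\int d\beta\,|\beta\rangle\otimes\psi(\beta)$ and
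$$
\psi(\beta)=\int dn\,F(\beta,n)\,|J(\beta)-J(\alpha)\rangle,\qquad
F=\frac{ik_*M_{\beta\alpha}f(\alpha)}{16\pi^2\sqrt s}.\tag{7}
$$

Let $\alpha$ and $\alpha'$ have the same $P$, with directions separated by an angle $\theta$. Put $t=2k_*\sin(\theta/2)$, and let $\chi$ be the relative rapidity of the incoming pair. The four-velocities satisfy
$$u_a\cdot u_a'=1+\frac{t^2}{2m_a^2},\qquad u_1\cdot u_2'=u_2\cdot u_1'=\cosh\chi-\frac{t^2}{2m_1m_2}.$$
Expanding (4) gives $\|J(\alpha)-J(\alpha')\|^2=Bk_*^2\theta^2+O(\theta^4)$, where
$$B_{\rm QED}=\frac1{6\pi^2}\Big[\frac{e_1^2}{m_1^2}+\frac{e_2^2}{m_2^2}-\frac{3e_1e_2}{m_1m_2}\,\frac{\sinh\chi\cosh\chi-\chi}{\sinh^3\chi}\Big],\tag{8}$$
$$B_{\rm grav}=\frac{2G}{\pi}\Big[\frac{\chi\cosh\chi\,(2\cosh^2\chi-3)}{\sinh^3\chi}+\frac{8-5\cosh^2\chi}{3\sinh^2\chi}\Big].\tag{9}$$
These are the familiar zero-frequency bremsstrahlung functions for a small deflection (for gravity, see [18]). They are positive by Lemma 1.

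In the norm of $\psi(\beta)$, the outgoing cloud cancels:
$$\|\psi(\beta)\|^2=\int dn\,dn'\,F(\beta,n')^\dagger F(\beta,n)\,e^{-L\|J(\alpha)-J(\alpha')\|^2/2}.$$
By (6), the exponential is at most $e^{-cL|n-n'|^2}$. Schur's test bounds the norm of a symmetric kernel by its largest absolute row integral. It gives
$$L\|\psi(\beta)\|^2\le C\int dn\,|F(\beta,n)|^2,\tag{10}$$
uniformly in $\beta$ and $L$.

For continuous $F$, Laplace's method gives
$$L\|\psi(\beta)\|^2\to\frac{2\pi}{Bk_*^2}\int dn\,|F|^2.$$
The bound (10) extends this to square integrable $F$. It also allows us to integrate the limit over $\beta$ by dominated convergence.

The usual cross section into a set $R$ of final states, at resolution $\lambda$, is
$$\sigma_R(\alpha)=\frac1{4k_*\sqrt s}\int_R d\beta\,(2\pi)^4\delta^4(P_\beta-P_\alpha)|M|^2,$$
evaluated in the spin state of $f(\alpha)$. Inserting (7), and writing $\langle\cdot\rangle=\int d\alpha\,|f|^2(\cdot)$, we arrive at the first result.

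**Result 1.** *If $\langle\sigma_R\rangle$ is finite, the weight $\mathcal P_R=\int_Rd\beta\,\|\psi(\beta)\|^2$ of the scattered wave obeys*
$$\lim_{L\to\infty}L\,\mathcal P_R=\Big\langle\frac{\sigma_R}{2\pi B}\Big\rangle .\tag{11}$$

When $R$ avoids the support of $f$, $\mathcal P_R$ is the probability of a detection in $R$. Thus the suppression found in [6] is only logarithmic, and the usual cross sections reappear in its coefficient.

There is a simple way to read (11). The factor $e^{-LBt^2/2}$ is the characteristic function of a Gaussian shift of the impact parameter, with variance $BL$ along each axis. Its density at the origin is $1/(2\pi BL)$. The packets fail to scatter because they miss each other. For an electron incident on a very heavy target, $3BL=e^2L/(2\pi^2m^2)$, which is Welton's mean square displacement in the vacuum field [19].

## 4 Information loss in the inclusive approach

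Result 1 shows that $\Psi$ approaches a product state. This does not determine its entropy, since entropy is not continuous in infinite dimensions. We must find how many eigenvalues share the scattered weight.

For a positive operator, write $H(A)=-{\rm Tr}\,A\ln A$. We shall use the eigenvalue inequalities of Ky Fan, Weyl and Mirsky [20], and the following two estimates.

**Lemma 2.** *Let $A\ge0$ have trace at most $C$.*

*(i) Suppose that for every $\delta\in(0,1]$ there is a projector $\Pi$ of rank at most $C\Lambda\delta^{-D}$ with ${\rm Tr}\,A(1-\Pi)\le C\delta^\kappa$. Then, for $t\le1$, the eigenvalues below $t/\Lambda$ sum to at most $2Ct^{\kappa/(D+\kappa)}$. Consequently $H(A)\le{\rm Tr}A\,\ln\Lambda+C'$.*

*(ii) If $A$ is within $\epsilon$ in trace norm of an operator of norm at most $b$, then its eigenvalues above $2b$ sum to at most $2\epsilon$.*

For (i), Ky Fan's principle says that the eigenvalues after the first $C\Lambda\delta^{-D}$ sum to at most $C\delta^\kappa$. Among the first ones, those below $t/\Lambda$ sum to at most $Ct\delta^{-D}$. Take $\delta=t^{1/(D+\kappa)}$. Integrating the resulting bound against $dt/t$ gives the entropy estimate.

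For (ii), let $\Pi$ project onto the eigenvalues above $2b$. Then
$${\rm Tr}\,\Pi A\le b\,{\rm rank}\,\Pi+\epsilon\le\tfrac12{\rm Tr}\,\Pi A+\epsilon .$$

We now assume that $F$ is Hölder continuous. Hard massless particles have energy at least $\lambda$, so there are finitely many open channels $j$, each with a compact range of $\beta$.

The cloud in (7) depends only on $n$ and on the list $x(\beta)$, which consists of the visible outgoing momenta and $P$. If the channel has $N_j$ visible particles, the generic rank of $\beta\mapsto x$ is
$$d_j=3N_j,\qquad 3N_j+3,\qquad 3N_j+4\tag{12}$$
when it has zero, one, or at least two invisible particles, respectively. The image of this map can be covered by $C\epsilon^{-d_j}$ balls of radius $\epsilon$.

The soft density matrix of $\Psi_{\rm sc}$ is $L^{-1}\sum_jA_j$, where
$$A_j=L\int_jd\beta\,|\psi(\beta)\rangle\langle\psi(\beta)|,\qquad {\rm Tr}A_j\to Y_j\equiv\Big\langle\frac{\sigma_j}{2\pi B}\Big\rangle .$$

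Let us first bound $H(A_j)$ from above. Divide the channel into cells in which $\beta$ varies by at most $\delta$ and $x$ varies by at most $\delta^2/(\sqrt L\ln L)$. For some fixed $D$, there are at most $C(\sqrt L\ln L)^{d_j}\delta^{-D}$ cells.

For $\beta,\beta'$ in one cell, we pass from $\psi(\beta)$ to $\psi(\beta')$ in two steps. First we change $F$. By (10) and Hölder continuity, this changes $\sqrt L\psi$ by at most a constant times a positive power of $\delta$.

Next we change the clouds. By the bounds at the end of Section 2, each moves by at most $C\delta/\sqrt L$. By (2) and (6), this changes the overlap of the clouds at $n$ and $n'$ by at most $C\delta e^{-cL|n-n'|^2}$. Integrating over $n$ and $n'$, the squared norm of the change in $\sqrt L\psi$ is at most $C\delta$.

Together, the two steps give
$$L\|\psi(\beta)-\psi(\beta')\|^2\le C\delta^\kappa\tag{13}$$
for some $\kappa>0$. Choose one $\beta$ in each cell, and let $\Pi$ project onto the span of the spin components of these $\psi(\beta)$. Lemma 2(i) then gives
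$$H(A_j)\le\tfrac12d_j\,{\rm Tr}A_j\,\ln L+O(\ln\ln L).\tag{14}$$

For the lower bound, fix $\epsilon>0$. Choose a compact set $K$ of pairs $(\beta,n)$ with three properties:

- The $N_j+2$ visible velocities, incoming and outgoing, are generic on $K$.
- The map $x(\beta)$ has rank $d_j$ on $K$.
- The $L^2$ norm of $F$ outside $K$ is less than $\epsilon$.

Such a set exists because the excluded configurations have measure zero. By (10), restricting $F$ to $K$ changes $A_j$ by at most $C\epsilon$ in trace norm.

Split $K$, according to $\beta$, into finitely many pieces. Make them so small that, within a piece, each outgoing velocity varies by less than half the least separation between velocities on $K$. If two points of a piece have the same cloud, Lemma 1 identifies their sets of velocities. The size of the piece forces each outgoing particle to match itself. The disjointness of the beams then matches the incoming particles. Hence (6) applies on each piece.

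The contribution of a piece to $A_j$ has the same nonzero spectrum as the kernel $L\langle\psi(\beta')|\psi(\beta)\rangle$. This kernel is bounded by
$$CL\int dn\,dn'\,e^{-cL(|x-x'|^2+|n-n'|^2)}\le Ce^{-cL|x-x'|^2}.$$
Since $x(\beta)$ has constant rank, the integral over $\beta'$ is at most $CL^{-d_j/2}$. Schur's test, summed over the pieces, bounds the norm of the restricted operator by $C_\epsilon L^{-d_j/2}$.

By Lemma 2(ii), all but $C\epsilon$ of the trace of $A_j$ lies in eigenvalues below $2C_\epsilon L^{-d_j/2}$. The other eigenvalues contribute at least $-C$ to $H(A_j)$. Letting $L\to\infty$ and then $\epsilon\to0$, and using (14), we find
$$\frac{H(A_j)}{\ln L}\to\frac{d_j}{2}Y_j,\qquad\|A_j\|\to0.\tag{15}$$

It remains to assemble the state. We have
$$H(A_j/L)=\frac{H(A_j)+{\rm Tr}A_j\,\ln L}{L}.$$
The entropy of a mixture lies between the average entropy and that average plus the entropy of the weights. Since there are finitely many channels, of total weight $O(1/L)$,
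$$H\Big(\sum_jA_j/L\Big)=\sum_jH(A_j/L)+O(1/L).$$

Finally, $\Psi-\Psi_{\rm sc}$ is a product vector. Let $\tau_i$ and $\tau_i'$ be the decreasing eigenvalues of the reduced density matrices of $\Psi$ and $\Psi_{\rm sc}$. Weyl's inequality for a rank one perturbation gives $\tau_{i+1}\le\tau_i'$ and $\tau'_{i+1}\le\tau_i$.

The function $-t\ln t$ is increasing for small $t$. The terms with $i\ge2$ in the entropy of $\Psi$ therefore reproduce the entropy of $\Psi_{\rm sc}$ with an error of at most $-2\tau_1'\ln\tau_1'$. By (15), $\tau_1'=o(1/L)$, so this error is $o(L^{-1}\ln L)$. The remaining term obeys
$$-\tau_1\ln\tau_1\le1-\tau_1\le\sum_i\tau_i'=O(1/L).$$
We have proved the following.

**Result 2.** *For the packets of Section 3, with $F$ Hölder continuous, the hard–soft entanglement entropy of the complete out-state (3) is*
$$S=\frac{\ln L}{L}\Big[\sum_j\Big(1+\frac{d_j}2\Big)\Big\langle\frac{\sigma_j}{2\pi B}\Big\rangle+o(1)\Big],\tag{16}$$
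*with $d_j$ given by (12).*

For example, the factor $1+d_j/2$ equals 4 for the elastic channel. The total information lost tends to zero as the cutoff is removed, although each scattering event loses an unbounded amount.

## 5 Entanglement spectrum of soft and hard

We can describe the state that follows a detection more precisely. We shall do the calculation in a form that also covers dressed states.

Let $z=(x,y)\in\mathbb R^d\times\mathbb R^r$. Let $F(z)$ be a bounded measurable spin vector, supported in a compact set $K$, and let $J(z)$ be a family of clouds. Consider the kernel
$$\rho(x,x')=\Big(\frac L{2\pi}\Big)^{r/2}\int dy\,dy'\,F(z)F(z')^\dagger\,e^{-L\|J(z)-J(z')\|^2/2}.\tag{17}$$
Let $D_L$ be a diagonal matrix whose entries are $\sqrt L$ on $y$, and either $\sqrt L$ or $\sqrt{L\ln L}$ on $x$. Let $\Lambda$ be the product of its entries on $x$. Assume that, on $K$ and for large $L$,
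$$L\|J(z)-J(z')\|^2\ge c\,|D_L(z-z')|-C,\tag{18}$$
$$L\|J(z+D_L^{-1}\zeta)-J(z+D_L^{-1}\zeta')\|^2\to(\zeta-\zeta')\cdot Q_z(\zeta-\zeta'),\tag{19}$$
where $Q_z$ is continuous and positive definite. For massive particles, wherever (6) holds, these conditions hold with $D_L=\sqrt L$ and $Q=\|dJ\|^2$.

Equation (18) and Schur's test give $\|\rho\|\le C/\Lambda$. In ${\rm Tr}\rho^m$ there are points $x_1,\dots,x_m$, and each link from $x_i$ to $x_{i+1}$ has its own variables $y_i,y_i'$. Substitute
$$x_i=x+D_L^{-1}\zeta_i,\qquad \zeta_1=\zeta_{m+1}=0,\qquad y_i'=y_i+\eta_i/\sqrt L .$$
The Jacobian is $\Lambda^{1-m}L^{-mr/2}$.

By (18), the exponentials are dominated by an integrable function of the $\zeta_i$ and $\eta_i$. For fixed values of these, the exponentials converge by (19), and the shifted amplitudes converge in $L^p$ for every finite $p$. Hence
$$\Lambda^{m-1}{\rm Tr}\rho^m\to\int dx\,d\zeta_2\cdots d\zeta_m\;{\rm tr}\prod_{i=1}^mR_x(\zeta_{i+1}-\zeta_i),$$
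where tr is the spin trace and
$$R_x(\zeta)=(2\pi)^{-r/2}\int dy\,FF^\dagger\int d\eta\;e^{-(\zeta,\eta)\cdot Q(\zeta,\eta)/2}.$$
The Fourier transform of $R_x$ is the positive matrix
$$a(x,\xi)=(2\pi)^{d/2}\int dy\,\frac{FF^\dagger}{\sqrt{\det Q}}\;e^{-\xi\cdot(Q^{-1})_{xx}\xi/2}.\tag{20}$$
By the convolution theorem, the limit of the moment is $(2\pi)^{-d}\int dx\,d\xi\,{\rm tr}\,a^m$. The rescaled eigenvalues $\Lambda\tau_i$ of $\rho$ are bounded. Polynomial approximation therefore gives, for every continuous function $\Theta$,
$$\sum_i\tau_i\,\Theta(\Lambda\tau_i)\to\int\frac{dx\,d\xi}{(2\pi)^d}\,{\rm tr}\,[a\,\Theta(a)].\tag{21}$$
If Lemma 2(i) holds with this $\Lambda$, it controls the small eigenvalues uniformly, and (21) holds for $\Theta=\ln$ as well.

Now return to (7), with a channel of $N$ massive visible particles and no others. Let the detector accept each particle in its own compact region of velocities. These regions are to be disjoint from each other, from the beams, and from zero. Include a smooth acceptance function in $F$. Take collimated beams, so that $n$ lies in one coordinate patch $y$.

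With $x=\beta$, and with the measures absorbed into $F$, the hard density matrix after a detection is proportional to (17), for $r=2$ and $J(z)=J(\beta)-J(\alpha)$. The disjointness of the regions gives (6). Since $J$ is now Lipschitz, the proof of (13) works with cells of side $\delta/\sqrt L$. Lemma 2(i) therefore holds with $\Lambda=L^{3N/2}$.

**Result 3.** *Let $F$ be Hölder continuous and nonzero, and normalize it so that $(2\pi)^{-3N}\int dx\,d\xi\,{\rm tr}\,a=1$. The entanglement spectrum after a detection obeys (21), and its entropy is*
$$S_{\rm det}=\frac{3N}2\ln L-\int\frac{dx\,d\xi}{(2\pi)^{3N}}\,{\rm tr}\,a\ln a+o(1).\tag{22}$$

## 6 Dressed quantum states

For a dressed incoming packet, the incoming cloud cancels from (3). With $g=S^\lambda f$, the out-state is $\int d\beta\,g(\beta)|\beta\rangle\otimes|J(\beta)\rangle$ [5, 6]. Its soft density matrix is
$$\rho_{\rm soft}=\int d\beta\,|g(\beta)|^2\,|J(\beta)\rangle\langle J(\beta)|.\tag{23}$$
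This depends only on the probability distribution of the pairs $(q_a,v_a)$. Up to a fixed displacement, it also describes an inclusive collision with sharp incoming momenta, conditioned on scattering. That is the setting of [4].

We begin with $N$ massive visible particles, and keep one labelling of each set of pairs $(q_a,v_a)$. Assume that the distribution lives on a compact part of a $d$-dimensional analytic manifold, almost all of whose points are generic. Assume also that it has a density $p_0$ in local coordinates. A dressed packet of bounded energy has $d=3N$. Sharp incoming momenta, with no invisible products, give $d=3N-4$.

Let $Q=\|dJ\|^2$, and define
$$p=\frac{p_0}{\sqrt{\det Q}},\qquad h=-\int dx\,p_0\ln p .\tag{24}$$
Thus $h$ is the differential entropy relative to the volume of the metric $Q$.

The nonzero spectrum of (23) is that of (17), with $r=0$, $F=\sqrt{p_0}$ and $\Lambda=L^{d/2}$. Restrict $p_0$ to finitely many disjoint compact sets, lying in charts, on which it is bounded and (6) holds. Then (21) applies, with
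$$a=(2\pi)^{d/2}\,p\;e^{-\xi\cdot Q^{-1}\xi/2}.$$
We can arrange that the discarded probability is less than any given $\epsilon$. This changes (23) by at most $\epsilon$ in trace norm. For smooth, compactly supported $\Theta$, Mirsky's inequality bounds the change in the left side of (21) by $\epsilon\sup|(t\Theta)'|$, uniformly in $L$. So (21) holds, for such $\Theta$, for every density $p_0$.

Under the probability measure $a\,dx\,d\xi/(2\pi)^d$, the point $x$ has density $p_0$ and $\xi$ is Gaussian with covariance $Q$. The variable $\Gamma=\xi\cdot Q^{-1}\xi/2$ has the gamma distribution of shape $d/2$ and is independent of $x$. If we choose an eigenvalue $\tau$ with probability $\tau$, it follows that
$$-\ln\tau-\frac d2\ln\frac L{2\pi}\;\longrightarrow\;-\ln p(x)+\Gamma\quad\text{in distribution}.\tag{25}$$

To take the mean of (25), we must control both tails. For the small eigenvalues, use cubes of side $\delta/\sqrt L$ and project onto one coherent state from each. By (2), the lost trace is at most $C\delta^2$, so Lemma 2(i) applies.

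The large eigenvalues come from peaks of $p_0$ and from points where $Q$ degenerates, which can happen at non-generic configurations. Let $\ell(x)^2$ be the least eigenvalue of $Q$, and put $b=1/(8d)$. For $t\ge1$, keep only the set where $p_0\le t^{1/2}$ and $\ell\ge t^{-b}$. Cover this set by $O(t^{bd})$ cubes of side $ct^{-b}$.

The second derivatives of $J$ are bounded, so $\|J-J'\|\ge\frac12t^{-b}|x-x'|$ within each cube. By Schur's test, a cube contributes an operator of norm at most $t^{1/2}(8\pi t^{2b}/L)^{d/2}$. The sum has norm at most $Ct^{3/4}/\Lambda$. Lemma 2(ii) gives
$$\sum_{\Lambda\tau_i>2Ct^{3/4}}\tau_i\le2\,{\rm Prob}(p_0>t^{1/2})+2\,{\rm Prob}(\ell<t^{-b}).\tag{26}$$

The right side is independent of $L$. It is integrable against $dt/t$ if the positive parts of $\ln p_0$ and $\ln(1/\ell)$ have finite means. The first condition, $\int p_0\ln p_0<\infty$, implies the second. Indeed, $\ell^2\ge c\det Q$. Since $\det Q$ is analytic and not identically zero, $(\det Q)^{-\epsilon}$ is locally integrable for some $\epsilon>0$. Young's inequality then gives
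$$\epsilon\,p_0\ln(1/\det Q)\le p_0\ln p_0+(\det Q)^{-\epsilon}.$$
Both tails in (25) are therefore uniformly integrable.

**Result 4.** *The limit law (25) holds for every density $p_0$. If $\int p_0\ln p_0<\infty$, then $h$ is finite and*
$$S=\frac d2\Big(1+\ln\frac L{2\pi}\Big)+h+o(1).\tag{27}$$

As an example, let a neutral scalar at rest decay into a pair of opposite charges. The manifold is a sphere with metric $Bk_*^2dn^2$, where (8) is evaluated for the outgoing pair. The density is uniform, so
$$S=1+\ln(2Bk_*^2L)+o(1).$$

For finitely many channels with weights $w_j$ and mutually singular distributions,
$$S=\sum_jw_jS_j-\sum_jw_j\ln w_j+o(1).\tag{28}$$
To see this, note that $S-\sum_jw_jS_j$ is at most the entropy of the weights. By Holevo's bound, it is at least the information about $j$ obtained from any soft measurement. Choose disjoint compact sets of clouds carrying all but $\epsilon$ of each channel. Finitely many real components of $J$ separate these sets. They can be measured together with noise variance $1/(4L)$, so the channel is identified with probability tending to one. This proves (28). Its last sum is the discrete entropy of the kind found in [4], while a continuum of final states produces the divergence in (27).

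Finally, consider a dressed state in gravity with $N$ outgoing particles, of which $\nu$ are massless. Assume that $p_0$ is bounded and supported in a compact set of generic configurations.

The inner product of the soft factors of two distinct particles is smooth in their momenta. For two massless particles this follows from (5). For a massless and a massive particle, a rotation moves all of the directional dependence onto the smooth massive factor. For nearby configurations, (5) therefore gives
$$\|J(z)-J(z')\|^2=\Phi(z,z')+\frac{8G}\pi\sum_{a\ {\rm massless}}E_aE_a'\,u_a\ln\frac1{u_a},\tag{29}$$
where $u_a=(1-v_a\cdot v_a')/2$. The function $\Phi$ is smooth and symmetric and vanishes on the diagonal, so it begins at second order.

At fixed massless directions, the quadratic part of $\Phi$ is positive definite by Lemma 1. Write $\theta$ for the displacement of these directions and $\Delta$ for the displacement of the other coordinates. Near the diagonal, (29) is bounded above and below by constant multiples of
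$$|\Delta|^2+|\theta|^2\ln(1/|\theta|).$$

Take $D_L=\sqrt{L\ln L}$ on the $2\nu$ directional coordinates and $D_L=\sqrt L$ on the rest. The directional and mixed terms of $\Phi$ then drop out of the limit (19), leaving
$$Q=\|dJ\|^2\big|_{\text{fixed directions}}+\frac{2G}\pi\sum_{a\ {\rm massless}}E_a^2\,dv_a^2.\tag{30}$$

To check (18), put $\zeta=\sqrt{L\ln L}\,|\theta|$. For large $L$, the quantity $L|\theta|^2\ln(1/|\theta|)$ is at least $\zeta^2/4$ when $|\theta|\le L^{-1/4}$, and at least $\zeta$ for larger $|\theta|$ near the diagonal. Away from the diagonal, (6) suffices.

On a cell of side $\delta$ in the rescaled coordinates, $L\|J-J'\|^2\le C\delta$. So Lemma 2(i) holds with $\Lambda=L^{3N/2}(\ln L)^\nu$. The large eigenvalues are controlled by $\|\rho\|\le C/\Lambda$, applied to a finite cover by small patches. The approximation argument leading to (25) is unchanged.

**Result 5.** *Under these assumptions, with $h$ computed from the metric (30),*
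$$S=\frac{3N}2\Big(1+\ln\frac L{2\pi}\Big)+\nu\ln\ln L+h+o(1).\tag{31}$$

## 7 Epilogue

We have found that the two treatments of the infrared have opposite limits. For undressed packets, the hard–soft entropy vanishes as $(\ln L)/L$, because collisions become rare. For dressed packets, the entanglement between the particles and their clouds diverges as $\ln\ln(\lambda/\mu)$, with a coefficient independent of the coupling. Whether the latter counts as lost information depends on whether the cloud is regarded as part of the particle [7, 8].

These are asymptotic laws within the leading soft approximation. We have not established them for the full interacting theories, and the regularity of the hard amplitudes in Results 2 and 3 is an assumption.

Physically, we expect the inclusive laws to apply when $\sqrt{BL}$ exceeds the width of the packets while remaining small compared with $1/\lambda$. For electrons, $B$ is of order $10^{-3}m^{-2}$. If $1/\mu$ is the duration of an experiment, this regime is far out of reach, which is consistent with the fact that wave packets are seen to scatter. It would be interesting to extend the calculation to distances of order $1/\lambda$, where subleading soft terms enter.
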